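\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Sto}{\mathsf{Sto}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\title{Short proofs for the stochastic sandpile model on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Marckert and Selig described the recurrent configurations of the stochastic sandpile model by means of graph orientations, and proved a deletion--contraction formula for their generating function, the lacking polynomial. We give short, self-contained proofs of both theorems. The first is read off from a single avalanche, started with every vertex unstable. The second comes from grouping the recurrent configurations according to their image under contraction: one member of each group accounts for the contracted graph, and the others account for the deleted graph.
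\end{abstract}

\section{Introduction}

In this paper, we revisit the stochastic sandpile model (SSM) of Chan, Marckert and Selig \cite{CMS}. Informally, grains of sand are dropped one at a time on the vertices of a graph. A vertex with more grains than edges topples: it tosses a coin for each of its edges to decide whether to send a grain along it. Grains which reach a special vertex, the sink, are lost. If every toss succeeds, this is the Abelian sandpile model \cite{BTW,Dhar}.

There are two main theorems in \cite{CMS}. Theorem 3.2 there says that a stable configuration is recurrent exactly when it is compatible with some orientation of the graph. Theorem 3.9 says that the lacking polynomial, which counts recurrent configurations by their missing grains, satisfies $L_G=xL_{G\setminus e}+L_{G.e}$. Later work on the model \cite{AD,Sel} quotes these results from \cite{CMS}. There, the first is proved by one induction along the history of the process and another on the graph. The second is proved by splitting the configurations according to a condition on all their compatible orientations. Four lemmas, one of them a construction in three cases, then show that the resulting map is a bijection.

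We prove both theorems in full generality, and the proofs use no outside result. In place of an orientation, we let each vertex \emph{own} a non-empty set of its edges, and leave the other edges unowned. There are then three short steps.
\begin{itemize}
\item If every vertex is unstable, the possible outcomes of the avalanche are exactly the compatible configurations (Proposition \ref{pro:aval}).
\item Contracting an edge amounts to pooling the edges owned by its two ends (Lemma \ref{lem:con}).
\item Once an extreme member is set aside in each fibre of the contraction map, what remains is a translate of the set of recurrent configurations of $G\setminus e$ (Lemma \ref{lem:del}).
\end{itemize}

Several ingredients have earlier sources. The avalanche in the first step is an explicit, one-pass form of the inductive construction in \cite[Lemma 4.2]{CMS}. Looking at last topplings is a standard device in chip-firing (see e.g.\ \cite{BLS}), and replaces the edge reversals of \cite[Lemma 4.1]{CMS}. The bijection underlying the other two steps is that of \cite{CMS}, where the extreme member of a fibre appears inside the proof of Lemma 4.6. Taking it as the definition removes the need for separate proofs of well-definedness and injectivity. The exchange in Lemma \ref{lem:del} is an augmenting path argument, as in matching theory.

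Counting degree vectors of orientations by deletion and contraction is classical; see Kleitman and Winston \cite{KW}. The closest recent argument that we know is that of Kirillov, Nenashev, Shapiro and Vaintrob \cite[Section 10.1]{KNSV}. They use contraction fibres and a deletion embedding for the lattice points of a related polytope, working with its defining inequalities and submodularity. Oh \cite{Oh} counts a more general family of lattice points by means of mixed subdivisions, and we return to his result in the conclusion. Our proofs need no description by inequalities, no marriage theorem and no polyhedral geometry.

Section \ref{sec:model} recalls the model, and Section \ref{sec:results} states the two theorems. They are proved in Section \ref{sec:proofs}, and Section \ref{sec:conc} contains some closing remarks.

\section{The model}\label{sec:model}

\subsection{The SSM}

Let $\mathcal G$ be the class of finite, connected, loop-free graphs $G=(V\cup\{s\},E)$ with a distinguished \emph{sink} $s\notin V$. Multiple edges are allowed, and $d(v)$ denotes the degree of $v$. A \emph{configuration} is a vector $\eta\in\mathbb Z_{\ge0}^V$, and $\one_v$ is the unit vector at $v$. A vertex $v\in V$ is \emph{unstable} if $\eta_v>d(v)$, and $\eta$ is \emph{stable} if no vertex is unstable. The largest stable configuration is $\eta^{\max}=(d(v))_{v\in V}$.

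To \emph{topple $v$ along} a set $S$ of its edges is to move one grain from $v$ across each edge of $S$, discarding those which arrive at $s$. This is \emph{legal} if $v$ is unstable. Fix $p\in(0,1)$. In the SSM, the $i$th toppling of $v$ is along a random set $S_i(v)$, which contains each edge at $v$ with probability $p$, all choices being independent.

The next lemma says that the model is well defined. It is standard \cite{CMS,DF,Nun}, and we recall the argument for completeness.

\begin{lem}\label{lem:abel}
Almost surely, there is no infinite legal sequence of topplings from a configuration $\xi$, and all legal sequences which stabilise $\xi$ have the same result $\RS(\xi)$.
\end{lem}

\begin{proof}
Almost surely, a vertex which topples infinitely often sends infinitely many grains to each neighbour. The number of grains is finite, so such a neighbour is not the sink, and also topples infinitely often. As $G$ is connected, this is impossible.

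Now let $\sigma$ and $\tau$ be legal stabilising sequences. Suppose that, during $\sigma$, some vertex is the first to exceed its number of topplings in $\tau$. Just before doing so, it has sent exactly as many grains as in the whole of $\tau$, and has received no more. It is therefore stable, a contradiction. By symmetry, each vertex topples equally often in $\sigma$ and $\tau$, so the results agree.
\end{proof}

Write $\xi\to\eta$ if $\eta$ is stable and can be obtained from $\xi$ by finitely many legal topplings, along sets of our choice. Since $0<p<1$, any such finite choice has positive probability. Hence $\xi\to\eta$ if and only if $\RS(\xi)=\eta$ with positive probability.

\subsection{Markov chain structure of the SSM}

At each step, a grain is added at an independent random vertex, whose law has support $V$, and the configuration is stabilised using the sets $S_i(v)$ not yet used. This defines a Markov chain on the stable configurations. Its recurrent states are called \emph{stochastically recurrent} (SR), and their set is denoted by $\Sto(G)$.

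The chain can reach $\eta^{\max}$ from anywhere by additions alone. So the SR configurations are those which can be reached from $\eta^{\max}$, and each of them can be reached from every stable configuration.

A legal toppling remains legal when extra grains are present. By Lemma \ref{lem:abel}, we may therefore make all additions first: the chain can pass from $\eta^{\max}$ to $\eta$ with additions at $v_1,\dots,v_k$ if and only if
\begin{equation}\label{eq:run}
\eta^{\max}+\one_{v_1}+\dots+\one_{v_k}\to\eta .
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Graph orientations}

\begin{de}
The \emph{lacking vector} of a stable configuration $\eta$ is $l_\eta=\eta^{\max}-\eta$. An orientation $O$ of $G$ is \emph{compatible} with $\eta$ if
\[\In_O(v)\ge 1+l_\eta(v)\qquad\text{for all }v\in V,\]
where $\In_O(v)$ counts the edges directed towards $v$.
\end{de}

\begin{thm}[{\cite[Theorem 3.2]{CMS}}]\label{thm:or}
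A stable configuration on $G\in\mathcal G$ is SR if and only if some orientation of $G$ is compatible with it.
\end{thm}

\subsection{The lacking polynomial}

For a vector $\lambda$, let $|\lambda|$ be the sum of its coordinates.

\begin{de}
The \emph{lacking polynomial} of $G\in\mathcal G$ is $L_G(x)=\sum_{\eta\in\Sto(G)}x^{|l_\eta|}$.
\end{de}

\begin{de}
Let $e$ be an edge with ends $a,b\in V$. Deleting $e$ gives the graph $G\setminus e$. The graph $G.e$ is obtained by deleting $e$, merging $a$ and $b$ into a vertex $a.b$, and turning each remaining edge between $a$ and $b$ into an edge between $a.b$ and $s$.
\end{de}

\begin{thm}[{\cite[Theorem 3.9]{CMS}}]\label{thm:dc}
Let $G\in\mathcal G$, and let $e$ be an edge which is not a bridge and is not incident with the sink. Then
\[L_G(x)=x\,L_{G\setminus e}(x)+L_{G.e}(x).\]
\end{thm}

\section{Proofs}\label{sec:proofs}

An \emph{allocation} on $G$ is a family $(F_v)_{v\in V}$ of pairwise disjoint, non-empty sets of edges, where the edges of $F_v$ are incident with $v$. We say that $v$ \emph{owns} them. The \emph{type} of the allocation is the vector $(|F_v|-1)_{v\in V}$, and $\Lambda(G)$ is the set of all types.

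A stable configuration $\eta$ has a compatible orientation if and only if $l_\eta\in\Lambda(G)$. Indeed, given the orientation, let each $v$ own $1+l_\eta(v)$ of its incoming edges. Given the allocation, direct each owned edge towards its owner, and the others arbitrarily.

\subsection{Proof of Theorem \ref{thm:or}}

\begin{pro}\label{pro:aval}
Let $\xi$ be a configuration in which every vertex of $V$ is unstable, and let $\eta$ be stable. Then $\xi\to\eta$ if and only if $l_\eta\in\Lambda(G)$.
\end{pro}

\begin{proof}
Suppose that $\xi\to\eta$. Give each edge which was used to the last vertex that sent a grain along it, and let $F_v$ be the set given to $v$. Every $v\in V$ topples, and holds at least $d(v)+1$ grains just before its last toppling. Each grain lost in that toppling either leaves along an edge of $F_v$, or is replaced by a grain arriving later along the same edge. Hence $\eta_v\ge d(v)+1-|F_v|$, that is, $|F_v|\ge 1+l_\eta(v)$. Discarding surplus edges gives an allocation of type $l_\eta$.

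Conversely, take an allocation $(F_v)$ of type $l_\eta$. List the vertices by non-increasing distance from $s$, so that $s$ is last and each $v\in V$ has an edge to a later vertex. Let $R_v$ be the set of edges at $v$ which are owned by later vertices. Treat each $v\in V$ in turn, as follows.
\begin{enumerate}
\item Send grains one at a time along an edge to a later vertex, until $v$ holds exactly $d(v)+1$.
\item Topple $v$ once along $F_v\cup R_v$.
\end{enumerate}
When its turn comes, $v$ has lost no grains and so holds at least $d(v)+1$. Thus both steps can be carried out by legal topplings. A vertex sends grains to earlier vertices only along the edges that it owns, and sends one along each. So, after its turn, $v$ receives exactly $|R_v|$ grains, and it finishes with
\[d(v)+1-|F_v|-|R_v|+|R_v|=\eta_v .\qedhere\]
\end{proof}

If $l_\eta\in\Lambda(G)$, then $\eta^{\max}+\sum_{v\in V}\one_v\to\eta$ by the proposition, so $\eta$ is SR by \eqref{eq:run}. Conversely, an SR configuration $\eta$ can be reached from every stable one. It can therefore be reached from $\eta^{\max}$ by a run which begins by adding a grain at each vertex. Then every vertex is unstable on the left of \eqref{eq:run}, and the proposition gives $l_\eta\in\Lambda(G)$. This proves Theorem \ref{thm:or}. \qed

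\subsection{Proof of Theorem \ref{thm:dc}}

A type $\lambda$ satisfies $0\le\lambda_v<d(v)$, so it is the lacking vector of a stable configuration. Theorem \ref{thm:or} thus gives
\begin{equation}\label{eq:L}
L_G(x)=\sum_{\lambda\in\Lambda(G)}x^{|\lambda|}.
\end{equation}
The same holds for $G\setminus e$ and $G.e$, which belong to $\mathcal G$. We identify the edges of $G.e$ with $E\setminus\{e\}$. Such an edge is incident with $a.b$ exactly when it is incident with $a$ or $b$ in $G$, and the other non-sink vertices keep their edges.

Let $\pi$ be the map which replaces the coordinates $\lambda_a,\lambda_b$ of a vector by their sum, indexed by $a.b$. Note that $|\pi(\lambda)|=|\lambda|$.

\begin{lem}\label{lem:con}
We have $\pi(\Lambda(G))=\Lambda(G.e)$.
\end{lem}

\begin{proof}
Given an allocation of type $\lambda$ on $G$, remove one edge from $F_a\cup F_b$, choosing $e$ if it is there, and give the rest to $a.b$. This is an allocation of type $\pi(\lambda)$ on $G.e$.

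Conversely, given an allocation of type $\mu$ on $G.e$, hand each edge of $F_{a.b}$ to an end of that edge in $\{a,b\}$. One of $a,b$ receives at least one edge; give $e$ to the other. This is an allocation on $G$, and its type $\lambda$ satisfies $\pi(\lambda)=\mu$.
\end{proof}

Partition $\Lambda(G)$ into the fibres of $\pi$. Within a fibre, a vector is determined by its $b$-coordinate. Call the vector with the smallest $b$-coordinate the \emph{leader} of its fibre.

\begin{lem}\label{lem:del}
The members of $\Lambda(G)$ which are not leaders are exactly the vectors $\mu+\one_b$ with $\mu\in\Lambda(G\setminus e)$.
\end{lem}

\begin{proof}
Let $\mu\in\Lambda(G\setminus e)$. Giving $e$ to $a$ or to $b$ shows that $\mu+\one_a$ and $\mu+\one_b$ are both in $\Lambda(G)$. They lie in the same fibre, so $\mu+\one_b$ is not a leader.

Conversely, suppose that $\lambda\in\Lambda(G)$ differs from the leader $\lambda'$ of its fibre, so that $\lambda_b>\lambda'_b\ge0$ and $\lambda'_a>\lambda_a$. Take allocations $(F_v)$ and $(F'_v)$ of types $\lambda$ and $\lambda'$. Then
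\begin{equation}\label{eq:spare}
|F'_v\setminus\{e\}|\ge\lambda_v+1\qquad\text{for all }v\in V\setminus\{b\}.
\end{equation}
For $v=a$ this is because $\lambda'_a>\lambda_a$, and otherwise because $\lambda'_v=\lambda_v$ and $e\notin F'_v$.

We now modify $(F_v)$, calling $v$ \emph{short} when $|F_v|<\lambda_v+1$. First take $e$ away from its owner, if it has one. At most one vertex is then short, and by one edge. While the short vertex is some $v\ne b$, use \eqref{eq:spare} to choose an edge of $F'_v\setminus\{e\}$ which $v$ does not own. Move it to $F_v$, taking it from its present owner if there is one. Again at most one vertex is short, and by one edge.

The sets $F'_v$ are disjoint, so no edge is moved twice. The process therefore stops, with no vertex short except possibly $b$. If $b$ is not short, discard one of its edges. Now $b$ owns $\lambda_b\ge1$ edges, every other $v$ owns $\lambda_v+1$, and $e$ is unowned. Hence $\lambda-\one_b\in\Lambda(G\setminus e)$.
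\end{proof}

In the sum \eqref{eq:L}, the leaders contribute $L_{G.e}(x)$ by Lemma \ref{lem:con}, and the other vectors contribute $xL_{G\setminus e}(x)$ by Lemma \ref{lem:del}. This proves Theorem \ref{thm:dc}. \qed

\medskip
For example, let $G$ be a triangle $u,a,b$ together with an edge from $u$ to $s$. Writing types as $\lambda_u\lambda_a\lambda_b$, the fibres are $\{000\}$, $\{100\}$ and $\{010,001\}$. The leaders contribute $1+2x$. The remaining vector $001$ contributes $x$, and comes from the only type on the tree $G\setminus e$.

\section{Conclusion}\label{sec:conc}

We have derived both main theorems of \cite{CMS} from elementary operations on allocations. Proposition \ref{pro:aval} also gives a little more than Theorem \ref{thm:or}: from any configuration in which every vertex is unstable, a single avalanche can produce each SR configuration, and nothing else.

Allocations also bear on the question, raised in \cite{CMS}, of how $L_G$ is related to the Tutte polynomial. This remark relies on a cited result and plays no part in the proofs above. Let $M$ be the transversal matroid on $E$ whose bases are the sets of edges owned in allocations of type $0$. The vectors $(|F_v|)_{v\in V}$ arising from allocations are the \emph{base points} of $M$ in the sense of Oh \cite{Oh}. He proves that the number of base points with coordinate sum $|V|+i$ is the entry $h_i$ of the $h$-vector of the dual of $M$. Together with \eqref{eq:L}, this gives
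\[L_G(x)=x^{|E|-|V|}\,T_M(1,1/x),\]
where $T_M$ is the Tutte polynomial of $M$.

\end{document}
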